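\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sets where $\lip f$ is infinite: a short proof]{Sets where $\lip f$ is infinite for monotone functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The little Lipschitz constant of $f\colon\R\to\R$ at a point $x$ is
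\begin{equation*}
  \lip f(x)=\liminf_{r\to0_+}\sup_{\abs{y-x}<r}\frac{\abs{f(y)-f(x)}}{r}.
\end{equation*}
Rmoutil and Z\"urcher proved that every Lebesgue null $F_{\sigma\delta}$ set $A\subseteq\R$ admits a nondecreasing absolutely continuous function $g\colon\R\to[0,1]$ with $g'=\infty$ on $A$ and $\lip g<\infty$ off $A$. We give a short elementary proof, in which $g$ is the indefinite integral of an explicit infimum.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of H.~Rademacher \cite{Rad}, a Lipschitz map between Euclidean spaces has a derivative almost everywhere. W.~Stepanov \cite{Ste} showed that a pointwise Lipschitz condition is enough. Such conditions are measured by the following two quantities.

\begin{definition}
For $f\colon\R\to\R$ and $x\in\R$, put
\begin{align*}
  \lip f(x)&=\liminf_{r\to0_+}\sup_{\abs{y-x}<r}\frac{\abs{f(y)-f(x)}}{r},\\
  \Lip f(x)&=\limsup_{r\to0_+}\sup_{\abs{y-x}<r}\frac{\abs{f(y)-f(x)}}{r}.
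\end{align*}
\end{definition}

Stepanov's theorem gives differentiability almost everywhere on the set $\{\Lip f<\infty\}$. Z.~Balogh and M.~Cs\"ornyei \cite{BC} showed that $\Lip$ cannot be replaced by $\lip$ here, and they obtained positive results under assumptions involving the size of $\{\lip f=\infty\}$.

The question of which sets have this last form has a classical predecessor, concerning infinite derivatives. For a null $G_\delta$ set $G$, V.~Jarn\'ik \cite{Jar} built a continuous nondecreasing function with derivative $\infty$ on $G$ and with finite Dini derivatives elsewhere. Z.~Zahorski \cite{Zah} made the function differentiable off $G$. For a null $F_{\sigma\delta}$ set $A$, V.~M.~Tsodyks \cite{Tso} obtained a continuous increasing function with derivative $\infty$ on $A$ and with finite lower derivative off $A$ (we take the statement from \cite[Theorem~A]{Dan}). Finiteness of $\lip$ is a stronger requirement, since it controls both sides of a point at the same scale.

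Z.~Buczolich, B.~Hanson, M.~Rmoutil and T.~Z\"urcher \cite{BHRZ} proved that $\{\lip f=\infty\}$ is an $F_{\sigma\delta}$ set for every continuous $f$, and that every $F_\sigma$ set occurs in this way. If $f$ is also monotone, the set is null by Lebesgue's differentiation theorem. Rmoutil and Z\"urcher \cite{RZ} then showed that for monotone continuous functions there is no further restriction. The purpose of this note is to give a much simpler proof of their theorem.

Among related works, Hanson \cite{Han} studies the sets where $\Lip f$ is infinite while $\lip f$ stays finite, and \cite{BHMV} treats functions for which $\lip f$ is a characteristic function. The Borel classes of $\{\lip f=\infty\}$ and $\{\Lip f=\infty\}$ in metric spaces are considered in \cite{MW}.

\section{The main result and the strategy of its proof}

\begin{theorem}[Rmoutil and Z\"urcher]\label{T:main}
Let $A\subseteq\R$ be an $F_{\sigma\delta}$ set of Lebesgue measure zero. Then there is a nondecreasing absolutely continuous function $g\colon\R\to[0,1]$ such that $g'(x)=\lip g(x)=\infty$ for all $x\in A$, and $\lip g(x)<\infty$ for all $x\in\R\setminus A$.
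\end{theorem}

The proof in \cite{RZ}, whose idea the authors attribute to D.~Preiss, splits $A$ into a $G_\delta$ set and a meagre set. Jarn\'ik's theorem handles the first part. The second is represented by a tree of compact sets, any two of which are nested or disjoint. A function is constructed for each vertex of the tree, and these functions are added. Most of the work goes into constructing the summands and keeping their growth from accumulating outside $A$.

We use an infimum in place of a sum. An infimum lies below each of its terms, so an upper estimate for one term cannot be spoiled by the others. As a result, we need neither the splitting, nor the tree, nor Jarn\'ik's theorem.

Like Jarn\'ik, we start from a sum $u$ of characteristic functions of small open sets containing $A$. The indefinite integral of $u$ has derivative $\infty$ on $A$, but it may be too steep at other points as well, so we lower $u$. Given a number $n$ and an open set $U$ of finite measure, we impose on $U$ the upper bound
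\begin{equation*}
  n+u(t)\dist(t,U^c).
\end{equation*}
If $\int u\leq1$, this function has mean at most $n+1$ on every interval in $U$ that reaches the boundary of $U$. Yet it still tends to $\infty$ at each point of $A\cap U$. The bound is also harmless at the points of $A\setminus U$, provided that $U$ has density zero there.

We impose countably many such bounds at once, using a decreasing sequence of open sets for each $n$. A point of $A$ eventually leaves each sequence, and it has density zero in the sets that it has left. A point outside $A$ where $u=\infty$ stays in one of the sequences forever, which provides arbitrarily small intervals on which the mean is bounded.

Two ideas are taken over from \cite{RZ}: the closed sets describing $A$ are enlarged by sets of positive measure outside $A$, and the radii witnessing $\lip g(x)<\infty$ are the distances from $x$ to the enlarged sets. Our enlargements are the complements of the open sets in Lemma~\ref{L:U}. That lemma is an explicit special case of the classical Lusin--Menchoff theorem (see \cite{LMZ}), and we prove it directly.

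\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $B(x,r)=(x-r,x+r)$. The complement, the Lebesgue measure and the characteristic function of $E\subseteq\R$ are denoted by $E^c$, $\abs{E}$ and $\chi_E$. We say that $E$ has \emph{density zero} at $x$ if $\abs{E\cap B(x,r)}/r\to0$ as $r\to0_+$. We use the conventions $\dist(t,\emptyset)=\infty$, $1/\infty=0$ and $1/0=\infty$. With these, $t\mapsto1/\dist(t,F)$ is a continuous map from $\R$ to $[0,\infty]$ for every closed set $F$.

The following lemma is standard.

\begin{lemma}\label{L:u}
For every null set $A\subseteq\R$ there is a function $u\colon\R\to[0,\infty]$ such that all the sets $\{u>c\}$, $c\in\R$, are open, $u=\infty$ on $A$, and $\int_\R u\leq1$. Moreover,
\begin{equation}\label{E:Cheb}
  c\,\abs{\{u>c\}}\leq1\quad\text{for }c>0,
  \qquad
  \lim_{c\to\infty}c\,\abs{\{u>c\}}=0.
\end{equation}
\end{lemma}

\begin{proof}
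Choose open sets $O_j\supseteq A$ with $\abs{O_j}\leq2^{-j}$, and let $u=\sum_{j=1}^\infty\chi_{O_j}$. The first three properties are immediate. For \eqref{E:Cheb}, note that $c\,\abs{\{u>c\}}\leq\int_{\{u>c\}}u$. This integral is at most $1$, and it tends to $0$ by dominated convergence.
\end{proof}

\section{Proofs}

Fix a null $F_{\sigma\delta}$ set $A$ and a function $u$ as in Lemma~\ref{L:u}.

\begin{notation}
Write
\begin{equation*}
  A=\bigcap_{n=1}^\infty\bigcup_{m=0}^\infty F_{n,m},
  \qquad
  \emptyset=F_{n,0}\subseteq F_{n,1}\subseteq F_{n,2}\subseteq\cdots,
\end{equation*}
with all $F_{n,m}$ closed. For integers $n\geq1$ and $m\geq0$, set
\begin{equation*}
  U_{n,m}=\Bigl\{t\in\R\colon u(t)>n+m+\frac{1}{\dist(t,F_{n,m})}\Bigr\}.
\end{equation*}
In particular, $U_{n,0}=\{u>n\}$.
\end{notation}

\begin{lemma}\label{L:U}
For all $n\geq1$ and $m\geq0$, the following hold.
\begin{enumerate}[(i)]
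  \item $U_{n,m}$ is open, $U_{n,m+1}\subseteq U_{n,m}$, and $\abs{U_{n,m}}\leq1/(n+m)$.
  \item If $u(x)=\infty$ and $x\notin F_{n,m}$, then $x\in U_{n,m}$.
  \item If $x\in F_{n,m}$, then $U_{n,m}$ has density zero at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_{n,m}(t)=n+m+1/\dist(t,F_{n,m})$. This function is continuous, so $U_{n,m}=\bigcup_{c\in\R}(\{u>c\}\cap\{h_{n,m}<c\})$ is open. The rest of (i) follows from $h_{n,m+1}\geq h_{n,m}\geq n+m$ and \eqref{E:Cheb}. Statement (ii) holds because $h_{n,m}$ is finite off $F_{n,m}$. Finally, if $x\in F_{n,m}$, then $h_{n,m}>1/r$ on $B(x,r)$. Hence $U_{n,m}\cap B(x,r)\subseteq\{u>1/r\}$, and \eqref{E:Cheb} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Define
\begin{equation}\label{E:phi}
  \varphi(t)=\min\Bigl\{u(t),\ \inf_{(n,m)\colon t\in U_{n,m}}\bigl(n+u(t)\dist(t,U_{n,m}^c)\bigr)\Bigr\},
\end{equation}
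where $\inf\emptyset=\infty$. The distances here are positive and finite by Lemma~\ref{L:U}(i). The function $\varphi$ is a countable infimum of Borel functions, and $0\leq\varphi\leq u$. Therefore
\begin{equation*}
  g(x)=\int_{-\infty}^x\varphi(t)\,dt
\end{equation*}
is nondecreasing and absolutely continuous, with values in $[0,1]$.
\medskip

\emph{Claim 1: If $x\notin A$, then $\lip g(x)<\infty$.}

It suffices to find $n\in\N$ and arbitrarily small $r>0$ such that
\begin{equation}\label{E:cap}
  \varphi\leq n+2ru\quad\text{on }B(x,r).
\end{equation}
Indeed, for such $r$ and all $y\in B(x,r)$ we have
\begin{equation*}
  \abs{g(y)-g(x)}\leq\int_{B(x,r)}\varphi\leq2nr+2r,
\end{equation*}
so $\lip g(x)\leq2n+2$.

Suppose first that $u(x)<\infty$. Choose $n\geq u(x)$, so that $x\notin U_{n,0}$. Let $r>0$ and $t\in B(x,r)$. If $t\notin U_{n,0}$, then $\varphi(t)\leq u(t)\leq n$. If $t\in U_{n,0}$, then $\dist(t,U_{n,0}^c)\leq\abs{t-x}<r$, so $\varphi(t)\leq n+ru(t)$. Thus \eqref{E:cap} holds for every $r>0$.

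Suppose now that $u(x)=\infty$. As $x\notin A$, there is $n$ such that $x\notin F_{n,m}$ for all $m$. By Lemma~\ref{L:U}(ii), $x\in U_{n,m}$ for all $m$. Put $r_m=\dist(x,U_{n,m}^c)>0$. Then $B(x,r_m)\subseteq U_{n,m}$, so $2r_m\leq\abs{U_{n,m}}\to0$ as $m\to\infty$. Every $t\in B(x,r_m)$ satisfies $t\in U_{n,m}$ and $\dist(t,U_{n,m}^c)\leq2r_m$. By \eqref{E:phi}, inequality \eqref{E:cap} holds with $r=r_m$.
\medskip

\emph{Claim 2: If $x\in A$, then $g'(x)=\lip g(x)=\infty$.}

Fix $N\in\N$. For each $n\leq N$, let $m_n$ be the least $m$ with $x\in F_{n,m}$. By Lemma~\ref{L:U}(iii), the set
\begin{equation*}
  E=\bigcup_{n\leq N}U_{n,m_n}
\end{equation*}
has density zero at $x$. Since $u(x)=\infty$, Lemma~\ref{L:U}(ii) shows that $x$ lies in each of the finitely many open sets $U_{n,m}$ with $n\leq N$ and $m<m_n$. Choose $\delta\in(0,1]$ such that all of them contain $B(x,2\delta)$. Then
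\begin{equation*}
  V=B(x,\delta)\cap\{u>N/\delta\}
\end{equation*}
is an open neighbourhood of $x$.

We check that $\varphi\geq N$ on $V\setminus E$. Let $t\in V\setminus E$. Then $u(t)>N$, and the terms of \eqref{E:phi} with $n>N$ exceed $N$ as well. Consider a term with $n\leq N$ and $t\in U_{n,m}$. As $t\notin U_{n,m_n}$ and the sets decrease in $m$, we must have $m<m_n$. Hence $B(t,\delta)\subseteq B(x,2\delta)\subseteq U_{n,m}$, and so
\begin{equation*}
  u(t)\dist(t,U_{n,m}^c)\geq\frac{N}{\delta}\cdot\delta=N.
\end{equation*}
This proves $\varphi(t)\geq N$.

Now let $y\neq x$ be so close to $x$ that $B(x,r)\subseteq V$, where $r=\abs{y-x}$. Integrating $\varphi$ between $x$ and $y$ gives
\begin{equation*}
  \frac{g(y)-g(x)}{y-x}\geq N\Bigl(1-\frac{\abs{E\cap B(x,r)}}{r}\Bigr).
\end{equation*}
The right-hand side tends to $N$ as $y\to x$. Since $N$ was arbitrary, $g'(x)=\infty$. In particular, $(g(x+r/2)-g(x))/r\to\infty$ as $r\to0_+$, so $\lip g(x)=\infty$.
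\end{proof}

\begin{remark}
The argument also yields Jarn\'ik's theorem. Given any $G_\delta$ set $G\supseteq A$, choose the sets $O_j$ in Lemma~\ref{L:u} decreasing and with $\bigcap_jO_j\subseteq G$. For $x\notin G$ we then have $u(x)<\infty$, so \eqref{E:cap} holds for every $r>0$, and $\Lip g(x)<\infty$. Jarn\'ik's theorem is the case $A=G$.
\end{remark}

\end{document}
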